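# Skyrmions, Holes, and Nothing Else in SU(n) Quantum Hall Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all ground states of the hard-core model for $n$ flavors of electrons in the lowest Landau level on a sphere, for every $n$, system size and particle number. At filling factors between $k-1$ and $k$, each ground-state multiplet has either $k-1$ flavors completely full or $n-k$ flavors completely empty. This selection rule yields all quantum numbers, multiplicities and wavefunctions. For $2\le k\le n-1$ the residual entropy has a kink, at which the flavor polarization jumps. The single-hole states remain exact ground states for a family of interactions of longer range.

---

Repulsive interactions turn a Landau level with $n$ internal states, or flavors, into a ferromagnet at integer filling factors $\nu=k$, $0<k<n$. Here $\nu=N/M$, where $N$ is the number of electrons and $M$ the number of orbitals. Spin alone gives $n=2$. Graphene has approximately $n=4$, with $k=2$ at charge neutrality. Charge added to such a ferromagnet can be carried by Skyrmions [1]. In the continuum theory these are textures of the occupied $k$-dimensional subspace of flavor space, described by a Grassmannian sigma model [2,3].

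MacDonald, Fertig and Brey [4] found the quantum states of a single Skyrmion, for $n=2$ and $k=1$, as zero-energy states of a contact interaction. Such a wavefunction vanishes when two electrons meet, so it is a Vandermonde determinant times a boson wavefunction. Yang, Das Sarma and MacDonald [5] extended the classification to all $n$ at $k=1$, and Gao and Khalaf [6] recently constructed analogous $n=2$ states in ideal Chern bands. The argument of Ref. [4] is unavailable for $1<\nu<n-1$, where neither electrons nor holes can avoid one another. In that range there are Hartree–Fock Skyrmions [5] and finite-size spectra [7]. Closest to the present work, Sodemann and MacDonald [8] built two families of SU(4) states from hard-core states with $\nu\le1$. One family is obtained by adding a full flavor and the other by a partial particle-hole conjugation. To our knowledge it was not known whether further ground states exist. In this Letter we prove that there are none, for any $n$.

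To state the result, write
$$N=kM-Q,\qquad 1\le k\le n,\qquad 0\le Q\le M,\qquad p=n-k+1 .$$
We label a flavor multiplet by the rows $[N_1,\dots,N_n]$ of its Young diagram, which are the flavor populations of its highest-weight state. We set $N_0=M$ and $N_{n+1}=0$. Every ground-state multiplet obeys the selection rule
$$N_{k-1}=M\qquad\text{or}\qquad N_{k+1}=0 .\tag{1}$$
The complete ground space is
$$\mathcal G=\bigoplus_{\mu}\,[M^{k-1},\mu]\otimes S_\mu(\mathbb C^{Q+1})\ \oplus\ \bigoplus_{\eta}\,[M-\eta_k,\dots,M-\eta_1,0^{\,n-k}]\otimes S_\eta(\mathbb C^{M-Q+1}).\tag{2}$$
Here $\mu$ runs over partitions of $M-Q$ with at most $p$ rows, and $\eta$ over partitions of $Q$ with at least two and at most $k$ rows. The orbital factor $S_\mu(\mathbb C^d)$ is the irreducible representation of GL($d$) with diagram $\mu$. It is zero if $\mu$ has more than $d$ rows, and otherwise has dimension $\prod_{i<j\le d}(\mu_i-\mu_j+j-i)/(j-i)$. Rotations act on $\mathbb C^d$ with angular momentum $(d-1)/2$. We call the two sums the Skyrmion family and the hole family. Reference [4] treats $n=2$, $k=1$, $Q\le1$.

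We work on the sphere [9], where the orbitals are, apart from a common factor, polynomials of degree at most $M-1$ in the stereographic coordinate $z$. Let $c_a^\dagger(u)$ create an electron of flavor $a$ in the orbital $u$, so that $\{c_a(u),c_b^\dagger(v)\}=\delta_{ab}\langle u|v\rangle$. For a unit vector $u$ define
$$\rho(u)=\sum_a c_a^\dagger(u)c_a(u),\qquad h(u)=\tfrac12\,[\rho(u)-k]\,[\rho(u)-k+1].$$
Since $\rho(u)$ has integer eigenvalues, $h(u)\ge0$. Let $u_x$ be the normalized coherent state at the point $x$, and normalize the area so that $\int dx=M$. Then $\int dx\,\rho(u_x)=N$. The projected contact interaction, with strength $U>0$, is
$$H=\frac U2\int dx\,\rho(u_x)[\rho(u_x)-1]=U(k-1)\Big(N-\frac{kM}{2}\Big)+U\int dx\,h(u_x).\tag{3}$$
Completing a square in this way is familiar from flat-band ferromagnets at integer filling [10]. The last term vanishes on any state with $k-1$ full flavors and all remaining electrons in one other flavor. Hence $\Psi$ is a ground state if and only if
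$$h(u_x)\Psi=0\quad\text{for all }x.\tag{4}$$
These conditions commute with flavor rotations, so each type of multiplet can be treated separately.

We begin with the multiplets that satisfy Eq. (1). If $N_{k-1}=M$, the first $k-1$ flavors are full in a highest-weight state. They contribute exactly $k-1$ to every $\rho(u_x)$. Equation (4) then says that no two of the other $M-Q$ electrons can occupy the same point. As in Ref. [4], this holds precisely when their wavefunction is
$$\prod_{i<j}(z_i-z_j)\;\Psi_B ,\tag{5}$$
where $\Psi_B$ describes bosons with $p$ flavors and has degree at most $Q$ in each coordinate. The Vandermonde factor is invariant under rotations of the sphere. The boson space decomposes by the Cauchy formula [11],
$$\mathrm{Sym}^{M-Q}(\mathbb C^{p}\otimes\mathbb C^{Q+1})=\bigoplus_\mu S_\mu(\mathbb C^{p})\otimes S_\mu(\mathbb C^{Q+1}).\tag{6}$$
Raising operators into full flavors vanish, so the highest-weight states for these $p$ flavors are exactly those for all $n$. This gives the first sum in Eq. (2).

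If $N_{k+1}=0$, a highest-weight state uses only the first $k$ flavors. Particle-hole conjugation in those flavors leaves $Q$ holes, and Eq. (4) says that no two holes can meet. The same argument gives $\mathrm{Sym}^Q(\mathbb C^k\otimes\mathbb C^{M-Q+1})$, and hence the second sum. Diagrams $\eta$ with fewer than two rows are omitted because they have $N_{k-1}=M$ and were already counted. These two constructions are the SU($n$) versions of those in Ref. [8].

Our main task is to exclude every other multiplet. We prove a statement that refers neither to Landau levels nor to the value of $N$.

*Let $u_1,\dots,u_M$ be unit vectors that form a basis of an orbital space, with no two orthogonal. If a nonzero state $\Psi$ of flavor type $[N_1,\dots,N_n]$ is annihilated by $h(u_1),\dots,h(u_M)$, then Eq. (1) holds.*

Coherent states at $M$ distinct points, no two of them antipodal, form such a basis. The statement therefore completes the proof of Eq. (2).

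The first step combines the conditions at two different orbitals. Let $u$ and $v$ be basis vectors, with $g=\langle u|v\rangle\ne0$. The operators
$$e_a=c_a^\dagger(v)c_a(u)/g,\qquad 1-e_a=c_a(u)c_a^\dagger(v)/g$$
are commuting idempotents, although they need not be Hermitian. In $\Psi$ the orbital $u$ holds at most $k$ electrons, so any product of $k+1$ distinct $e_a$ annihilates $\Psi$. The orbital $v$ has at most $n-k+1$ vacancies, so any product of $n-k+2$ distinct factors $1-e_a$ also annihilates $\Psi$. Now apply to $\Psi$ the identity
$$1=\sum_{A\subseteq\{1,\dots,n\}}\ \prod_{a\in A}e_a\prod_{a\notin A}(1-e_a).$$
Only terms with $|A|=k-1$ or $k$ survive, and $\sum_ae_a$ equals $|A|$ on each term. Thus
$$\Big(\sum_ae_a-k\Big)\Big(\sum_ae_a-k+1\Big)\Psi=0.\tag{7}$$

Introduce the dual basis $d_l$, defined by $\langle u_j|d_l\rangle=\delta_{jl}$, and the operators
$$F_{lj}=\sum_ac_a^\dagger(d_l)c_a(u_j)-(k-1)\delta_{lj}.$$
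They commute with flavor rotations and obey the $\mathfrak{gl}(M)$ relations $[F_{lj},F_{ms}]=\delta_{jm}F_{ls}-\delta_{ls}F_{mj}$. Any orbital can be expanded as $v=\sum_lv_ld_l$, with $v_l=\langle u_l|v\rangle$. Taking $u=u_j$ in Eq. (7) gives
$$X_j(X_j-v_j)\Psi=0,\qquad X_j=\sum_lv_lF_{lj},\tag{8}$$
for every $j$ and every $v\in\{u_1,\dots,u_M\}$.

We need one standard result, skew Howe duality [11]. It states that the fermion states of a given flavor type consist of copies of one irreducible orbital representation, whose Young diagram is the transpose of the flavor diagram. For the shifted generators $F_{lj}$, its highest weight is
$$\lambda_i=\#\{a:N_a\ge i\}-(k-1),\qquad i=1,\dots,M.$$
Equation (1) is therefore equivalent to
$$\lambda_M\ge0\qquad\text{or}\qquad\lambda_1\le1 .\tag{9}$$
The two extreme weights can be detected by a single nonzero vector of this flavor type:

(a) If the vector is annihilated by $F_{1j}$ for all $j\ne1$ and has $F_{11}=t$, then $\lambda_1=t$.

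(b) If for one fixed $j$ the vector is annihilated by $F_{mj}$ for all $m$, including $m=j$, then $\lambda_M=0$.

To see this, note that each set of conditions is preserved by the $\mathfrak{gl}(M-1)$ acting on the other indices. The solutions therefore include a highest-weight vector of that subalgebra. It is a highest-weight vector of $\mathfrak{gl}(M)$ when the distinguished index is ordered first in case (a), or last in case (b).

The operator $F_{11}$ is diagonal, with integer eigenvalues, in the occupation basis built from the $d_l$. Decompose $\Psi=\sum_s\Psi_s$ according to these eigenvalues, and let $t$ be the largest one present. For $j=1$, the operator $X_1$ is $v_1F_{11}$ plus terms that lower $F_{11}$. The top component of Eq. (8) is $v_1^2\,t(t-1)\Psi_t=0$. Since $v_1\neq0$, we have $t\le1$.

For $j\ne1$, write
$$X_j=v_1F_{1j}+Y,\qquad Y=\sum_{m\ne1}v_mF_{mj},\qquad \chi_j=F_{1j}\Psi_t .$$
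The operator $F_{1j}$ raises $F_{11}$ by one, $Y$ preserves it, and $[F_{1j},Y]=v_jF_{1j}$. Consequently
$$X_j(X_j-v_j)=v_1^2F_{1j}^2+2v_1YF_{1j}+Y(Y-v_j).$$
The component of Eq. (8) with eigenvalue $t+2$ gives $F_{1j}\chi_j=0$. The component with eigenvalue $t+1$, divided by $v_1$, gives
$$v_1F_{1j}^2\Psi_{t-1}+2\sum_{m\ne1}v_m\,F_{mj}\chi_j=0.\tag{10}$$
Equation (8) was quadratic in $v$, but Eq. (10) is *linear*. It holds for $M$ independent vectors $v$, so the coefficient of each $v_m$ vanishes separately. Thus $F_{mj}\chi_j=0$ for every $m$.

If some $\chi_j$ is nonzero, (b) gives $\lambda_M=0$. If all the $\chi_j$ vanish, (a) applied to $\Psi_t$ gives $\lambda_1=t\le1$. This proves Eq. (9), and with it Eqs. (1) and (2).

We now compare Eq. (2) with earlier descriptions. At $Q=0$ it contains only the ferromagnetic multiplet $[M^k]$. At $Q=1$ and $k<n$ it contains the multiplets
$$[M^{k-1},\,M-1-K,\,K],\qquad 0\le K\le (M-1)/2,$$
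with angular momentum $L=(M-1)/2-K$ and orbital degeneracy $M-2K$. The tower of Ref. [4] is thus the entire single-hole ground space at each of these integer fillings. For $n=2$ it is the known $L=S$ branch on the sphere [12]. The degeneracy $M-K$ quoted in Ref. [4] was obtained neglecting the edge of the disk.

The selection rule has more surprising consequences for $Q\ge2$. Consider two holes in SU(4) at $k=2$. The Skyrmion family consists of $[M,\mu_1,\mu_2,\mu_3]$ with $\sum_a\mu_a=M-2$. The hole family is the single type $[M-1,M-1,0,0]$, with orbital degeneracy $(M-1)(M-2)/2$. One might try to dress the two holes independently, using disjoint pairs of flavors. The corresponding highest weights are
$$[M-1-K_1,\ M-1-K_2,\ K_2,\ K_1],\qquad K_1\le K_2 .$$
By Eq. (1), none of these with $K_2\ge1$ is a ground state, however the two Skyrmions are correlated. A single hole accepts reversed flavors at no cost, but a pair of holes antisymmetric in flavor does not.

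The same restriction can be expressed in terms of textures. A symmetric power is spanned by product states, so the states (5) are spanned by the Slater determinants
$$\prod_{i<j}(z_i-z_j)\ \bigotimes_i\xi(z_i),\tag{11}$$
where $\xi$ is a $p$-component polynomial spinor of degree at most $Q$. These are the wavefunctions of Moon *et al.* [13]. With the full flavors restored, their flavor rotations span the Skyrmion family. The occupied subspace in such a texture contains a *constant* subspace of dimension $k-1$, and these textures have $p(Q+k)-1$ complex parameters. General holomorphic Grassmannian textures of degree $Q$, which are all degenerate in the pure sigma model, have $nQ+k(n-k)$. For $Q\ge1$ the textures (11) thus have codimension $(k-1)(Q-1)$ among them.

Equation (2) also determines the residual entropy. Let $M\to\infty$ with $Q/M\to\delta\in(0,1)$. Flavor multiplets have dimensions bounded by a power of $M$. Up to such factors, the two families have the dimensions of the two boson spaces above. Stirling's formula gives
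$$\lim\frac{\ln\dim\mathcal G}{M}=\max\big\{G(1-\delta,\,p\delta),\ G(\delta,\,k(1-\delta))\big\},\tag{12}$$
where $G(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b$.

For $2\le k\le n-1$ the two branches cross exactly once. With $y=\delta/(1-\delta)$, their difference is $(1-\delta)\Phi(y)$, where
$$\Phi(y)=G(1,py)-G(y,k),\qquad \Phi'(y)=p\ln\Big(1+\frac1{py}\Big)-\ln\Big(1+\frac ky\Big).$$
As a function of $w=1/y$, $\Phi'$ starts at zero and tends to $+\infty$. Its $w$-derivative has the sign of $1-k+k(1-1/p)w$. Hence $\Phi'$ changes sign once, and $\Phi(y)$ first rises and then falls. Since $\Phi(0)=0$ and $\Phi(\infty)=-\infty$, it has one positive zero, which is simple. The entropy has a kink at the corresponding value $\delta_c$.

The typical polarization follows from the inclusion $S_\mu\subseteq\bigotimes_a\mathrm{Sym}^{\mu_a}$. It bounds the entropy of a given $\mu$ by $\sum_aG(\mu_a/M,\delta)$. By strict concavity, this bound reaches $G(1-\delta,p\delta)$ only when all $p$ rows are equal. The same reasoning applies to $\eta$. In the uniform ensemble on $\mathcal G$, the ratios $N_a/M$ therefore concentrate at
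$$\Big(1^{k-1},\ \tfrac{1-\delta}{p},\dots,\tfrac{1-\delta}{p}\Big)\ \ \text{for }\delta<\delta_c,\qquad \Big(1-\tfrac{\delta}{k},\dots,1-\tfrac{\delta}{k},\ 0^{\,n-k}\Big)\ \ \text{for }\delta>\delta_c .$$
For $n=4$ and $k=2$, $\Phi$ changes sign between $y=2.4$ and $y=2.5$. As $\nu$ increases through approximately $1.29$, the populations jump from about $(0.65,0.65,0,0)$ to about $(1,0.10,0.10,0.10)$.

The selection rule is local, and in its local form it survives perturbations uniformly in system size. Choose $r\le M$ distinct points $x_i$, no two antipodal, and consider the electrons in the span of their coherent states. Let $\Pi$ project onto the flavor types of this cluster with $N_{k-1}<r$ and $N_{k+1}>0$. The operator $\sum_ih(u_{x_i})$ acts only on the cluster and commutes with $\Pi$. By the statement proved above, it is strictly positive on the range of $\Pi$. Hence
$$\Pi\le C\sum_{i=1}^rh(u_{x_i}).\tag{13}$$
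The best constant $C$ depends only on $n$, $k$ and the overlap matrix, and it is continuous in the overlaps. For a pattern of points fixed in units of the magnetic length, that matrix tends to its planar limit, which is nonsingular and has no zero entry. So $C$ stays bounded as $M\to\infty$.

Now add any number-conserving perturbation of norm at most $\epsilon M$. The variational principle gives $U\int dx\,\langle h(u_x)\rangle\le2\epsilon M$ in the new ground state. The probability of a forbidden cluster, averaged over rotations of the sphere, is then at most $2Cr\epsilon/U$.

For a single hole, the wavefunctions themselves are exact beyond the contact interaction. For $1\le m\le M-2$, let $R_m(x)$ count the electrons in the orbitals $1,z,\dots,z^m$, with the origin placed at $x$. Define
$$J_m(x)=k(m+1)-R_m(x),\qquad H_m=\tfrac12\int dx\,J_m(x)[J_m(x)-1].\tag{14}$$
Integrality gives $H_m\ge0$, as in Yamada's bound on number fluctuations [14]. At fixed $N$, $H_m$ differs by a constant from the two-body interaction $\frac12\int dx\,R_m(R_m-1)$. This interaction is invariant under spatial and flavor rotations, and involves the pseudopotentials $V_0,\dots,V_{2m}$.

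At $Q=1$, the exponents in any monomial of Eq. (5) are a permutation of $0,\dots,M-2$, each increased by zero or one. Either $m$ or $m+1$ of them are at most $m$. Thus $J_m$ takes only the values 0 and 1 at the origin, and by symmetry the same holds at every point and throughout $\mathcal G$. It follows that $H+\sum_ma_mH_m$ has exactly the single-hole ground space (2) for all $a_m\ge0$.

For example, $H_1$ is built from the pair states $1$, $z_1+z_2$, $z_1-z_2$ and $z_1z_2$. The first two have relative angular momentum 0 and the third has 1. As $M\to\infty$, the last is divided equally between 0 and 2. In this limit $H_1$ therefore has $V_0:V_1:V_2=5:2:1$.

We remark finally that only the multiplicities in Eq. (2) rely on the lowest Landau level. Consider any flat-band interaction $\frac12\sum_xw_x\rho(u_x)[\rho(u_x)-1]$ with $w_x>0$ and $\sum_xw_x|u_x\rangle\langle u_x|$ proportional to the identity. If the orbitals $u_x$ include a basis with no orthogonal pair, the derivations of Eqs. (4) and (1) apply unchanged. The ground-state problem at every filling then reduces to that at $\nu\le1$. This covers the contact interaction in every higher Landau level on the sphere, where generic points supply the basis. We have not established a size-independent gap above $\mathcal G$, nor determined which states the Coulomb interaction selects.
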